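\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\ddj{\dot\Delta_j}
\newcommand\Id{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of the decay of higher order derivatives for $L^p$ solutions to the Korteweg system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Song and Xu proved that small $L^p$ solutions of the compressible Navier--Stokes--Korteweg system with zero sound speed decay, with all their derivatives, at the rates of the heat equation. We give a short proof of their theorem. The additional low-frequency norm is propagated without any Gevrey weight and is then interpolated with the smoothing already contained in the existence theorem. Since the nonlinearity is quadratic, one application of Duhamel's formula recovers what the interpolation loses. All nonlinear terms are handled by a single inequality for three dyadic blocks. The proof also reaches an endpoint that was previously excluded.
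\end{abstract}

\section{Introduction}

A viscous barotropic fluid with internal capillarity, filling $\R^d$, is governed by the Navier--Stokes--Korteweg system \cite{DS}
\begin{equation}\label{NSK}
\left\{\begin{array}{l}
\partial_t\rho+\dv(\rho u)=0,\\[1mm]
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P=\dv\big(2\mu D(u)+\lambda\dv u\,\Id+K\big).
\end{array}\right.
\end{equation}
The unknowns are the density $\rho$ and the velocity $u$. We write $D(u)$ for the symmetric part of $\nabla u$, and
\[
K=\Big(\rho\kappa\Delta\rho+\tfrac12(\kappa+\rho\kappa')|\nabla\rho|^2\Big)\Id-\kappa\nabla\rho\otimes\nabla\rho .
\]
The coefficients $P,\mu,\lambda,\kappa$ are smooth functions of $\rho$ with $\mu>0$, $\lambda+2\mu>0$ and $\kappa>0$. We consider solutions near a constant state $(\rho^*,0)$, $\rho^*>0$, at which the sound speed vanishes: $P'(\rho^*)=0$. The linearized system then has the scaling of the heat equation.

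Our purpose is to simplify the proof of the decay theorem of Song and Xu \cite{SX2}. Let $z_j(t)$ be the size of the solution at frequency $2^j$, as defined in \eqref{z} below. The theorem follows from the estimate
\begin{equation}\label{goal}
z_j(t)\lesssim 2^{j\theta}(1+4^jt)^{-N}\qquad\text{for every }N\ge0,
\end{equation}
where the exponent $\theta\ge2$ describes the low frequencies of the data. The existence theory already gives \eqref{goal} for $\theta=2$. For larger $\theta$ we argue as follows.
\begin{itemize}
\item Prove \eqref{goal} for $N=0$ only.
\item Take the geometric mean with the known case $\theta=2$. This gives \eqref{goal} for every $N$, but with exponent $1+\theta/2$. A quadratic term then has exponent $2+\theta$, and Duhamel's formula lowers it by exactly $2$.
\end{itemize}

\subsection{Previous works}

Danchin and Desjardins \cite{DD} solved \eqref{NSK} in critical Besov spaces and analyzed the spectrum of the linearized system. For zero sound speed, global solutions and decay rates in $L^2$-based spaces were obtained by Chikami and Kobayashi \cite{CK} and by Kobayashi and Tsuda \cite{KT}. The $L^p$ solutions studied here were constructed in \cite{SX1}.

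Oliver and Titi \cite{OT} deduced the decay of higher derivatives of Navier--Stokes flows from Gevrey estimates. This method was carried to critical Besov spaces by Bae, Biswas and Tadmor \cite{BBT}, and to capillary fluids by Charve, Danchin and Xu \cite{CDX}. The proof in \cite{SX2} follows this line: it propagates a second, Gevrey-weighted norm at low frequencies. That requires maximal regularity, mixed $L^q$--$L^p$ product laws and composition estimates, all with Gevrey multipliers, which are applied to six groups of nonlinear terms. Kobayashi and Nakasato \cite{KN} use the same strategy in Fourier--Besov spaces. Song \cite{S} treats derivatives of all orders by time-weighted estimates in an $L^2$ setting.

Several ingredients of our proof are known. Propagating a low-order norm and then interpolating is the method of Guo and Wang \cite{GW}, used in critical spaces by Xin and Xu \cite{XX}. The principle that low-order decay controls higher derivatives is developed for other parabolic equations in \cite{BT,GNPZ}. Our product estimate is Bony's frequency decomposition \cite{Bo}, and its time integration in Step 1 of Section \ref{sec3} follows the bilinear estimate of \cite{SX1}; see also \cite{KN}. The weights in that step are frequency envelopes in the sense of Tao \cite{T}. What we add is a way of combining these tools in which no Gevrey norm has to be propagated.

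\subsection{Reformulation and main results}

Put $a=(\rho-\rho^*)/\rho^*$ and $m=\rho u/\rho^*$, and let
\[
\bar\mu=\frac{\mu(\rho^*)}{\rho^*},\qquad \bar\lambda=\frac{\lambda(\rho^*)}{\rho^*},\qquad \bar\nu=\bar\lambda+2\bar\mu,\qquad \bar\kappa=\rho^*\kappa(\rho^*).
\]
The Cauchy problem for \eqref{NSK} becomes
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\partial_ta+\dv m=0,\\[1mm]
\partial_tm-\bar\mu\Delta m-(\bar\mu+\bar\lambda)\nabla\dv m-\bar\kappa\nabla\Delta a=\dv F,\\[1mm]
(a,m)|_{t=0}=(a_0,m_0),
\end{array}\right.
\end{equation}
where, with $u=m/(1+a)$,
\begin{align*}
F={}&-\frac{m\otimes m}{1+a}-\frac{P(\rho)-P(\rho^*)}{\rho^*}\Id
+2\Big(\frac{\mu}{\rho^*}D(u)-\bar\mu D(m)\Big)+\Big(\frac{\lambda}{\rho^*}\dv u-\bar\lambda\dv m\Big)\Id\\
&+(\rho\kappa-\bar\kappa)\Delta a\,\Id+\rho^*\Big(\frac{\kappa+\rho\kappa'}{2}|\nabla a|^2\Id-\kappa\nabla a\otimes\nabla a\Big).
\end{align*}
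Since $P'(\rho^*)=0$, Taylor's formula shows that every entry of $F$ is a finite sum of terms
\begin{equation}\label{form}
h(a)\,v\,w,\qquad v,w\ \text{components of }\ Z=(a,\nabla a,\nabla^2a,m,\nabla m),
\end{equation}
with $h$ smooth near $0$. Nothing else about $F$ will be used.

Let $\ddj$ be the homogeneous Littlewood--Paley blocks, with spectrum in $\{\frac34 2^j\le|\xi|\le\frac83 2^j\}$, as in \cite{BCD}. As usual, we work with distributions that equal the sum of their blocks. Fix $j_0\in\Z$. A superscript $\ell$ (resp.\ $h$) on a norm restricts it to $j<j_0$ (resp.\ $j\ge j_0$). With $U=(\nabla a,m)$, the space $E^{p,q}$ is defined by the norm
\begin{align*}
\|(a,m)\|_{E^{p,q}}={}&\sum_{j\ge j_0}2^{j(\frac dp-1)}\Big(\|\ddj U\|_{L^\infty(\R_+;L^p)}+4^j\|\ddj U\|_{L^1(\R_+;L^p)}\Big)\\
&+\sup_{j<j_0}2^{j(\frac dq-3)}\Big(\|\ddj U\|_{L^\infty(\R_+;L^q)}+4^j\|\ddj U\|_{L^1(\R_+;L^q)}\Big).
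\end{align*}
The operators $\Lambda$ and $\Lambda_1$ have symbols $|\xi|$ and $|\xi_1|+\dots+|\xi_d|$. The decay theorem of \cite{SX2} concerns the solutions given by the following result.

\begin{thm}[\cite{SX1}]\label{exist}
Let $d\ge3$, $P'(\rho^*)=0$ and $\bar\nu^2\ge4\bar\kappa$, and let $P,\mu,\lambda,\kappa$ be real analytic. Let $1\le q\le p\le 2q$, $p<d$ and $\frac1q<\frac1p+\frac2d$. If
\[
\eta=\|(\nabla a_0,m_0)\|^h_{\dot B^{d/p-1}_{p,1}}+\|(\nabla a_0,m_0)\|^\ell_{\dot B^{d/q-3}_{q,\infty}}
\]
is small enough, then \eqref{sys} has a unique global solution in $E^{p,q}$, and $\|(a,m)\|_{E^{p,q}}\le C\eta$. If $q>1$, then also $e^{\sqrt{c_0t}\Lambda_1}(a,m)\in E^{p,q}$ for some $c_0>0$.
\end{thm}

In \cite{SX2} this result is quoted with $p\le d$ and $\frac1q\le\frac1p+\frac1d$. To cover both ranges, we state the main theorem for any solution having the two properties that Theorem \ref{exist} provides.

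\begin{thm}\label{main}
Let $d\ge3$, $1\le q\le p\le d$ and $P'(\rho^*)=0$. There is $\delta_0>0$, depending only on $d,p,q,j_0,\rho^*$ and the coefficients, with the following property. Let $(a,m)$ be a global solution of \eqref{sys} such that
\begin{equation}\label{hyp}
\delta:=\|(a,m)\|_{E^{p,q}}\le\delta_0,\qquad e^{\sqrt{c_0t}\Lambda_1}(a,m)\in E^{p,q}\ \text{ for some }c_0>0 .
\end{equation}
Suppose that
\[
2-\frac dq\le\sigma_1\le\min\Big\{d,\frac{2d}p\Big\}-\frac dq,\qquad
\|(\nabla a_0,m_0)\|^\ell_{\dot B^{-\sigma_1-1}_{q,\infty}}<\infty .
\]
Let $p\le r\le\infty$ and $\tilde\sigma_1=\sigma_1-\frac dr+\frac dq$. Then, for all $t>0$,
\begin{align}
\|\Lambda^la(t)\|_{L^r}&\lesssim t^{-\frac{\tilde\sigma_1}2-\frac l2}&&\text{if }\ l>-\tilde\sigma_1,\label{da}\\
\|\Lambda^lm(t)\|_{L^r}&\lesssim t^{-\frac{\tilde\sigma_1}2-\frac12-\frac l2}&&\text{if }\ l>-\tilde\sigma_1-1.\label{dm}
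\end{align}
\end{thm}

\begin{rem}
For any $t_0>0$ and $t\ge t_0$ we have $\langle t-t_0\rangle\le(1+t_0^{-1})t$, where $\langle t\rangle=\sqrt{1+t^2}$. So $t$ may be replaced by $\langle t-t_0\rangle$ on the right of \eqref{da}--\eqref{dm}, which gives \cite[Theorem 1.2]{SX2}. The additional norm of the data need not be small, and $\delta_0$ is independent of $\sigma_1$, $l$ and $r$. For $p\le2$ we also obtain the endpoint $\sigma_1=d-\frac dq$, which is excluded in \cite{SX2}. Its Fourier--Besov counterpart is in \cite{KN}.
\end{rem}

\begin{rem}
As in \cite{SX2}, analyticity is taken from Theorem \ref{exist}. We use only the finiteness of the Gevrey norm, and only to obtain \eqref{smooth}. The case $q=1<p$ is covered as well. By Bernstein's inequality and uniqueness in $E^{p,p}\supset E^{p,1}$, one may replace $(q,\sigma_1)$ by $(p,\sigma_1+d-\frac dp)$, which leaves $\tilde\sigma_1$ unchanged.
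\end{rem}

Section \ref{sec2} contains the linear, nonlinear and interpolation estimates. In Section \ref{sec3} we prove \eqref{goal} for $N=0$. Section \ref{sec4} passes to all $N$ and concludes.

\section{Preliminary}\label{sec2}

From now on the assumptions of Theorem \ref{main} are in force. The constants $C,c>0$ depend only on $d,p,q,j_0,\rho^*$ and the coefficients. The constant implied by $\lesssim$ may also depend on the solution and on the exponents involved, but never on $j$ or $t$. We set
\[
\theta=\sigma_1+\frac dq,\qquad \theta^*=\min\Big\{d,\frac{2d}p\Big\},\qquad\text{so that}\quad 2\le\theta\le\theta^*.
\]
Write $[v]_j=2^{jd/p}\|\ddj v\|_{L^p}$, and define
\begin{equation}\label{z}
z_j(t)=(2^{-j}+2^j)\,[(\Lambda a,m)(t)]_j,\qquad f_j(t)=[F(t)]_j,\qquad S_s(t)=\sum_{j\in\Z}2^{js}z_j(t).
\end{equation}

We use two textbook facts (see \cite[Chapter 2]{BCD}). The first is Bernstein's inequality: for $1\le p_1\le p_2\le\infty$ and $s\in\R$,
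\[
\|\ddj v\|_{L^{p_2}}\le C2^{j(\frac d{p_1}-\frac d{p_2})}\|\ddj v\|_{L^{p_1}},\qquad
[\Lambda^sv]_j\approx2^{js}[v]_j,\qquad [\nabla v]_j\approx2^j[v]_j .
\]
In particular,
\begin{equation}\label{Zz}
[Z]_j\le Cz_j,\qquad [m]_j\le 2^jz_j .
\end{equation}
The second is the composition estimate: if $h$ is smooth and $s>0$, then
\begin{equation}\label{comp}
\|h(a)-h(0)\|_{\dot B^s_{p,1}}\le C(h,s,p,d,\|a\|_{L^\infty})\,\|a\|_{\dot B^s_{p,1}} .
\end{equation}

We begin by rewriting the hypotheses in terms of $z_j$.

\begin{lem}\label{known}
For all $j\in\Z$, $t\ge0$ and $N\ge0$,
\begin{gather}
z_j(t)\le C\delta\,4^j,\qquad\int_0^\infty z_j\,dt\le C\delta,\qquad\|a(t)\|_{\dot B^{d/p}_{p,1}}\le C\delta,\label{small}\\
z_j(t)\lesssim4^j(1+4^jt)^{-N}.\label{smooth}
\end{gather}
Moreover $z_j(0)\lesssim2^{j\theta}$ for $j<j_0$.
\end{lem}

\begin{proof}
Bernstein's inequality gives
\[
z_j\le C2^{j(\frac dp+1)}\|\ddj U\|_{L^p}\quad(j\ge j_0),\qquad
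z_j\le C2^{j(\frac dq-1)}\|\ddj U\|_{L^q}\quad(j<j_0).
\]
The first two bounds in \eqref{small} and the bound on $z_j(0)$ follow. For the third bound in \eqref{small}, sum $[a]_j\le C\delta4^j$ over $j<j_0$, and use the definition of $E^{p,q}$ for $j\ge j_0$.

The operator $e^{-\tau\Lambda_1}$ is convolution with $\tau^{-d}\Phi(x/\tau)$, where $\Phi(x)=\prod_{i}\frac1{\pi(1+x_i^2)}$. All derivatives of $\Phi$ are integrable, so $\Delta^Ne^{-\tau\Lambda_1}$ has norm $O(\tau^{-2N})$ on $L^p$ for each integer $N\ge0$. Hence
\[
[e^{-\tau\Lambda_1}v]_j\lesssim(1+4^j\tau^2)^{-N}[v]_j .
\]
Take $\tau=\sqrt{c_0t}$ and $v=e^{\tau\Lambda_1}(\Lambda a,m)$. By \eqref{hyp} and the argument above, $(2^{-j}+2^j)[v]_j\lesssim4^j$. This proves \eqref{smooth}.
\end{proof}

We take $\delta_0\le1$ so small that $\|a\|_{L^\infty}\le C\delta$ keeps $a$ in a fixed compact interval on which the functions $h$ of \eqref{form} are smooth.

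The equation will be used only at low frequencies, in the following form.

\begin{lem}\label{lin}
For $j<j_0$ and $0\le t'\le t$,
\begin{equation}\label{duh}
z_j(t)\le Ce^{-c4^j(t-t')}z_j(t')+C\int_{t'}^te^{-c4^j(t-\tau)}f_j(\tau)\,d\tau .
\end{equation}
\end{lem}

\begin{proof}
The vector $V=(\Lambda a,m)$ solves $\partial_tV+B(D)V=(0,\dv F)$, where
\[
B(\xi)=\begin{pmatrix}0&\mathrm i|\xi|\xi^\top\\ \mathrm i\bar\kappa|\xi|\xi&\ \bar\mu|\xi|^2\Id+(\bar\mu+\bar\lambda)\xi\xi^\top\end{pmatrix}.
\]
The eigenvalues of $|\xi|^{-2}B(\xi)$ are $\bar\mu$ and the roots of $\zeta^2-\bar\nu\zeta+\bar\kappa$, all of which have positive real part. Thus a single contour in a half-plane $\{\operatorname{Re}\zeta\ge c\}$ surrounds the spectrum of $B(\xi)$ for all $\frac12\le|\xi|\le3$. By the formula
\[
e^{-tB(\xi)}=\frac1{2\pi\mathrm i}\oint e^{-t\zeta}(\zeta-B(\xi))^{-1}d\zeta,
\]
every $\xi$-derivative of $e^{-tB(\xi)}$ is $O(e^{-ct})$ on this annulus. After a smooth cutoff to the annulus, its inverse Fourier transform therefore has $L^1$ norm at most $Ce^{-ct}$. Since $B$ is homogeneous of degree two, rescaling gives $[e^{-tB(D)}v]_j\le Ce^{-c4^jt}[v]_j$. Now apply Duhamel's formula, noting that $z_j\approx2^{-j}[V]_j$ for $j<j_0$ and that $2^{-j}[\dv F]_j\le Cf_j$.
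\end{proof}

The next lemma contains all of the nonlinear analysis.

\begin{lem}\label{non}
For all $j\in\Z$, $t>0$ and $M>0$,
\begin{align}
f_j&\le C\sum_{k\le n}\min\{1,2^{(j-n)\theta^*}\}\,z_kz_n,\label{flow}\\
f_j&\lesssim2^{-jM}(1+S_0)\,S_0\,S_M.\label{fhigh}
\end{align}
\end{lem}

\begin{proof}
Consider three blocks $g_i=\dot\Delta_{k_i}v_i$ with $k_1\le k_2\le k_3$, and put $b_i=[v_i]_{k_i}$. We claim that
\begin{equation}\label{tri}
[g_1g_2g_3]_j\le C\,\mathbf 1_{\{j\le k_3+3\}}\,2^{(j-k_3)\theta^*}\,b_1b_2b_3 .
\end{equation}
The left side vanishes for $j>k_3+3$, by the location of the spectrum. If $k_2\le k_3-5$, it vanishes unless $|j-k_3|\le2$, and we place $g_1,g_2$ in $L^\infty$ and $g_3$ in $L^p$, using $\|g_i\|_{L^\infty}\le Cb_i$. If $k_2\ge k_3-4$, let $p_0=d/\theta^*=\max\{1,p/2\}$. Then $p_0\le p\le2p_0$, so the inequalities of Bernstein and H\"older give
\[
[g_1g_2g_3]_j\le C2^{j\theta^*}\|g_1\|_{L^\infty}\|g_2\|_{L^{2p_0}}\|g_3\|_{L^{2p_0}}
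\le C2^{j\theta^*-(k_2+k_3)\theta^*/2}\,b_1b_2b_3 .
\]
This proves \eqref{tri}. The same proof works with $g_1$ and $b_1$ omitted.

In \eqref{form}, write $h(a)=h(0)+H$ and expand $H$, $v$ and $w$ into blocks. By \eqref{Zz}, \eqref{comp} and \eqref{small},
\[
[v]_k+[w]_k\le Cz_k,\qquad\sum_k[H]_k\le C,\qquad\sum_k2^{kM}[H]_k\lesssim\sum_k2^{kM}[a]_k\lesssim S_M .
\]
The three expansions converge uniformly, since $S_0(t)<\infty$ by \eqref{smooth}. Apply \eqref{tri} to each term.

The coefficient of $b_1b_2b_3$ in \eqref{tri} is at most $C\min\{1,2^{(j-k_3)\theta^*}\}$. This bound can only increase when $k_3$ is replaced by the larger of the indices of $v$ and $w$. Summing over the index of $H$ gives \eqref{flow}. The coefficient is also $\lesssim2^{(k_3-j)M}$. Summing separately according to which factor carries the index $k_3$ gives \eqref{fhigh}.
\end{proof}

Finally, splitting the sum at $4^jt=1$ shows that
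\begin{equation}\label{sum}
\sum_{j\in\Z}2^{js}(1+4^jt)^{-N}\lesssim t^{-s/2}\qquad(0<s<2N,\ t>0).
\end{equation}
Thus a bound without time decay already yields decay, with an arbitrarily small loss.

\begin{lem}\label{int}
Let $\vartheta>2$, and suppose that $z_j(t)\lesssim2^{j\vartheta}$ for all $j$ and $t$. Then
\[
S_s(t)\lesssim t^{-(\gamma+s)/2}\qquad\text{whenever }\ 2\le\gamma<\vartheta\ \text{ and }\ s>-\gamma .
\]
\end{lem}

\begin{proof}
Write $\gamma=(1-\alpha)\vartheta+2\alpha$ with $0<\alpha\le1$. The hypothesis and \eqref{smooth} give $z_j\lesssim2^{j\gamma}(1+4^jt)^{-\alpha N}$. Choose $N$ large and use \eqref{sum}.
\end{proof}

\section{Uniform bounds on the low frequencies}\label{sec3}

In this section we prove \eqref{goal} for $N=0$.

\begin{prop}\label{low}
If $\delta_0$ is small enough, then $z_j(t)\lesssim2^{j\theta}$ for all $j\in\Z$ and $t\ge0$.
\end{prop}

\begin{proof}
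For $\theta=2$ this is contained in \eqref{small}. Let $\theta>2$, so that $\theta^*>2$, and set
\[
\bar\theta=\frac{2+3\theta^*}4,\qquad\theta_1=\min\{\theta,\bar\theta\}.
\]
Then $1+\theta^*/2<\bar\theta<\theta^*$, and consequently
\begin{equation}\label{room}
2<1+\theta/2<\theta_1 .
\end{equation}

\underline{\textit{Step 1: The exponent $\theta_1$}}

For $\varepsilon>0$ let
\[
\omega_j=2^{j\theta_1}+\varepsilon4^j,\qquad X=\sup_{j\in\Z,\ t\ge0}\frac{z_j(t)}{\omega_j}.
\]
The second term of $\omega_j$ makes $X$ finite, by \eqref{small}. The weights satisfy $4\omega_j\le\omega_{j+1}\le2^{\bar\theta}\omega_j$, so in particular $\sum_{k\le n}\omega_k\le\frac43\omega_n$. Integrate \eqref{flow} in time, using $z_k\le X\omega_k$ and $\int_0^\infty z_n\,dt\le C\delta$. Since $\bar\theta<\theta^*$, we obtain
\[
\int_0^\infty f_j\,dt\le C\delta X\sum_{n}\min\{1,2^{(j-n)\theta^*}\}\,\omega_n\le C\delta X\omega_j ,
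\]
with $C$ independent of $\theta$ and $\varepsilon$.

Lemma \ref{known} provides a constant $C_0$, independent of $\varepsilon$, such that $z_j(0)\le C_02^{j\theta_1}$ for $j<j_0$ and $z_j(t)\le C_02^{j\theta_1}$ for $j\ge j_0$. Applying \eqref{duh} with $t'=0$ to the indices $j<j_0$, we find
\[
X\le CC_0+C\delta X .
\]
Fix $\delta_0$ so that $C\delta_0\le\frac12$. Then $X\le2CC_0$, and letting $\varepsilon\to0$ gives $z_j(t)\lesssim2^{j\theta_1}$.

\underline{\textit{Step 2: The exponent $\theta$}}

For $k\le n$ we have
\[
\min\{1,2^{(j-n)\theta^*}\}\le2^{(j-n)\theta}\le2^{j\theta}2^{-(k+n)\theta/2},
\]
so \eqref{flow} implies $f_j\le C2^{j\theta}S_{-\theta/2}^2$. By \eqref{room} there is $\beta\in(0,1)$ such that both numbers $\gamma=1+\theta/2\pm\beta$ lie in $(2,\theta_1)$. Step 1 and Lemma \ref{int}, with $s=-\theta/2$, now give
\[
f_j(t)\lesssim2^{j\theta}\min\{t^{-1+\beta},\,t^{-1-\beta}\}.
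\]
The right side is integrable on $(0,\infty)$. Hence \eqref{duh} with $t'=0$ yields $z_j(t)\lesssim2^{j\theta}$ for $j<j_0$. For $j\ge j_0$ the same bound follows from \eqref{small}.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec4}

We first establish \eqref{goal} for every $N>0$. If $\theta=2$ or $j\ge j_0$, it follows from \eqref{smooth}. If $4^jt\le1$, it follows from Proposition \ref{low}. So assume that $\theta>2$, $j<j_0$ and $4^jt>1$. In particular, $t>4^{-j_0}$.

By Proposition \ref{low}, Lemma \ref{int} applies with $\vartheta=\theta$ and $\gamma=1+\theta/2$. For $\tau\in[t/2,t]$ it gives
\[
S_0(\tau)\lesssim t^{-\gamma/2}\lesssim1,\qquad S_{2N}(\tau)\lesssim t^{-\gamma/2-N}.
\]
By \eqref{fhigh} with $M=2N$, it follows that
\[
f_j(\tau)\lesssim t^{-1-\theta/2}(4^jt)^{-N}.
\]
Now use \eqref{duh} with $t'=t/2$, and bound $z_j(t/2)$ by Proposition \ref{low}:
\begin{align*}
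z_j(t)&\lesssim e^{-c4^jt/2}\,2^{j\theta}+4^{-j}t^{-1-\theta/2}(4^jt)^{-N}\\
&=2^{j\theta}\Big(e^{-c4^jt/2}+(4^jt)^{-N-1-\theta/2}\Big)\lesssim2^{j\theta}(1+4^jt)^{-N}.
\end{align*}
This proves \eqref{goal}.

It remains to sum over $j$. Let $r\ge p$, and recall that $\theta-\frac dr=\tilde\sigma_1$. Bernstein's inequality, \eqref{Zz} and \eqref{goal} give
\begin{align*}
\|\Lambda^la(t)\|_{L^r}&\lesssim\sum_j2^{j(l-\frac dr)}z_j(t)\lesssim\sum_j2^{j(l+\tilde\sigma_1)}(1+4^jt)^{-N},\\
\|\Lambda^lm(t)\|_{L^r}&\lesssim\sum_j2^{j(l+1-\frac dr)}z_j(t)\lesssim\sum_j2^{j(l+1+\tilde\sigma_1)}(1+4^jt)^{-N}.
\end{align*}
Taking $N$ large and applying \eqref{sum}, we obtain \eqref{da} for $l>-\tilde\sigma_1$ and \eqref{dm} for $l>-\tilde\sigma_1-1$. \qed

\begin{thebibliography}{99}

\bibitem{BBT} H. Bae, A. Biswas and E. Tadmor, Analyticity and decay estimates of the Navier--Stokes equations in critical Besov spaces, \emph{Arch. Ration. Mech. Anal.} 205 (2012), 963--991.

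\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem{BT} A. Biswas and E. Tadmor, Dissipation vs.\ quadratic nonlinearity: from a priori energy bound to higher-order regularizing effect, arXiv:1307.6724.

\bibitem{Bo} J.-M. Bony, Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires, \emph{Ann. Sci. \'Ecole Norm. Sup.} 14 (1981), 209--246.

\bibitem{CDX} F. Charve, R. Danchin and J. Xu, Gevrey analyticity and decay for the compressible Navier--Stokes system with capillarity, \emph{Indiana Univ. Math. J.} 70 (2021); arXiv:1805.01764.

\bibitem{CK} N. Chikami and T. Kobayashi, Global well-posedness and time-decay estimates of the compressible Navier--Stokes--Korteweg system in critical Besov spaces, \emph{J. Math. Fluid Mech.} 21 (2019); arXiv:1812.10948.

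\bibitem{DD} R. Danchin and B. Desjardins, Existence of solutions for compressible fluid models of Korteweg type, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 18 (2001), 97--133.

\bibitem{DS} J. E. Dunn and J. Serrin, On the thermomechanics of interstitial working, \emph{Arch. Ration. Mech. Anal.} 88 (1985), 95--133.

\bibitem{GW} Y. Guo and Y. Wang, Decay of dissipative equations and negative Sobolev spaces, \emph{Comm. Partial Differential Equations} 37 (2012), 2165--2208.

\bibitem{GNPZ} R. H. Guterres, C. J. Niche, C. F. Perusato and P. R. Zingano, Upper and lower $\dot H^m$ estimates for solutions to parabolic equations, arXiv:2206.11979.

\bibitem{KN} T. Kobayashi and R. Nakasato, Analyticity and asymptotic behavior of solutions to the compressible Navier--Stokes--Korteweg equations with the zero sound speed in scaling critical spaces, arXiv:2506.01573.

\bibitem{KT} T. Kobayashi and K. Tsuda, Global existence and time decay estimate of solutions to the compressible Navier--Stokes--Korteweg system under critical condition, arXiv:1905.03542.

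\bibitem{OT} M. Oliver and E. S. Titi, Remark on the rate of decay of higher order derivatives for solutions to the Navier--Stokes equations in $\R^n$, \emph{J. Funct. Anal.} 172 (2000), 1--18.

\bibitem{S} Z. Song, Global dynamics of large solution for the compressible Navier--Stokes--Korteweg equations, arXiv:2404.08918.

\bibitem{SX1} Z. Song and J. Xu, Global existence and analyticity of $L^p$ solutions to the compressible fluid model of Korteweg type, \emph{J. Differential Equations} 370 (2023); arXiv:2203.02256.

\bibitem{SX2} Z. Song and J. Xu, Decay of higher order derivatives for $L^p$ solutions to the compressible fluid model of Korteweg type, arXiv:2203.08358.

\bibitem{T} T. Tao, Global regularity of wave maps I. Small critical Sobolev norm in high dimension, \emph{Internat. Math. Res. Notices} (2001), 299--328.

\bibitem{XX} Z. Xin and J. Xu, Optimal decay for the compressible Navier--Stokes equations without additional smallness assumptions, \emph{J. Differential Equations} 274 (2021), 543--575.

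\end{thebibliography}

\end{document}
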